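\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\title[The regularity bound for structure sheaves]
{A short proof of the sharp regularity bound\\ for structure sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
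Let $X\subseteq\P^r$ be a non-degenerate smooth projective variety of
degree $d$ and codimension $e$ in characteristic zero. Completing work of
Noma, Kwak and Park proved that $\reg(\cO_X)\le d-e$, and they determined
when $\reg(\cO_X)$ equals $d-e$ or $d-e-1$. We derive the bound and both
classifications from one vanishing statement for $H^1(X,\cO_X(k))$. For
scrolls, this vanishing comes from the residue theorem. In the main
remaining case it comes from Nadel vanishing, because the base locus of
the double point divisor consists of points and disjoint lines with
globally generated conormal bundles.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

All varieties below are irreducible and are defined over an algebraically
closed field of characteristic zero. By Serre's theorem, large multiples
of a very ample divisor $H$ on a smooth projective variety $X$ of
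dimension $n$ have no higher cohomology. Kwak and Park made this effective
in terms of the \emph{delta genus}
\[
\Delta(X,H):=H^n+n-h^0(X,\cO_X(H)).
\]

\begin{theoremalpha}[{\cite[Theorem A]{KP}}]\label{thmA}
For a very ample divisor $H$ on a smooth projective variety $X$, one has
\[
H^i(X,\cO_X((k-i)H))=0\quad\text{for all $i>0$ and $k\ge\Delta(X,H)+1$}.
\]
Consequently $\chi(X,kH)=h^0(X,kH)$ whenever $k\ge\Delta(X,H)$.
\end{theoremalpha}

This is part of a question about Castelnuovo--Mumford regularity. For
$X\subseteq\P^r$, write $\reg(\cO_X)$ for the least $m$ such that
$H^i(X,\cO_X(m-i))=0$ for all $i>0$. If $X$ is non-degenerate of degree
$d$ and codimension $e$, the conjecture of Eisenbud and Goto \cite{EG}
predicts that $X$ is $(d-e)$-normal and that $\reg(\cO_X)\le d-e$. The
conjecture holds for curves \cite{GLP} and for smooth surfaces \cite{L1},
but even its second half fails for singular varieties \cite{MP}. For
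smooth varieties, the second half holds in the following precise form.

\begin{theoremalpha}[{\cite[Theorem B]{KP}}]\label{thmB}
Suppose that $X\subseteq\P^r$ is a smooth non-degenerate projective
variety of degree $d$ and codimension $e\ge1$.
\begin{enumerate}[$(a)$]
\item One has $\reg(\cO_X)\le d-e$.
\item Equality holds exactly for hypersurfaces and for linearly normal
varieties with $d=e+1$ or $d=e+2$.
\item One has $\reg(\cO_X)=d-e-1$ exactly for isomorphic projections from
one point of the varieties in $(b)$, for linearly normal varieties with
$d=e+3$ and $e\ge2$, and for complete intersections of type $(2,3)$.
\end{enumerate}
\end{theoremalpha}

(The statement of $(c)$ in \cite{KP} refers to the varieties in $(a)$; the
proof there shows that $(b)$ is meant.) Our purpose is to give a simpler
proof of Theorems \ref{thmA} and \ref{thmB}. We do not discuss the
normality bounds that are also proved in \cite{KP}.

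\medskip

The known proof rests on the \emph{double point divisor from inner
projection}
\[
D_{inn}:=-K_X+(d-n-e-1)H.
\]
Building on an idea of Mumford \cite{BM}, Noma \cite{N1} showed that
$D_{inn}$ is semiample unless $X$ is a scroll over a curve, the Veronese
surface, or a Roth variety. This requires a classification of the
varieties whose general inner projection contracts a divisor, and a
structure theorem for those with a curve of non-birational centers of
projection. Outside the exceptional cases, Kodaira vanishing gives $(a)$.
Roth varieties are handled through Ilic's description of them \cite{Il}.
Scrolls are handled in \cite{KP} by slope estimates \cite{Bu}, a theorem
of Ionescu and Toma \cite{IT}, and a case analysis with Castelnuovo's
bound. Parts $(b)$ and $(c)$ then need further arguments and the lists of
varieties with $d\le e+3$. The later extension to isolated singularities
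by Moraga, Park and Song \cite{MPS} also relies on Noma's classification,
and it quotes \cite{KP} for smooth scrolls.

We obtain all three parts of Theorem \ref{thmB} at once from a statement
that has no exceptional cases.

\begin{theoremalpha}\label{thmC}
If $X\subseteq\P^r$ is smooth and non-degenerate, of dimension $n\ge2$,
codimension $e\ge2$ and degree $d$, then
\[
H^1(X,\cO_X(k))=0\quad\text{for all }k\ge\max\{1,\,d-e-3\}.
\]
\end{theoremalpha}

Three observations shorten the proof.
\begin{enumerate}[$(1)$]
\item On a scroll, the residue theorem gives the vanishing as soon as
$k+1$ is at least the gonality of the base curve. The gonality is bounded
by a short induction on the rank.
\item If $K_X+(n-1)H$ is base point free, then the sections of $D_{inn}$
defined by inner projections have no poles. There is no need to know
whether a divisor is contracted.
\item Semiampleness of $D_{inn}$ is unnecessary. It is enough that the
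curves in its base locus are disjoint lines with globally generated
conormal bundles. This can be seen directly, so Roth varieties need be
neither identified nor treated separately.
\end{enumerate}
Beyond basic facts, we use the general position theorem, Castelnuovo's
bound in $\P^3$, the vanishing theorems of Kodaira and Nadel, and the
classical theorem on base points of $|K_X+(n-1)H|$, whose surface case is
also used in \cite{KP}. No result of \cite{Il,KP,MPS,N1} is assumed.

Several ideas do come from those papers. The construction of sections in
Lemma \ref{lem-section} is Noma's \cite[Theorem 1]{N1}. Lemma
\ref{lem-lines} is a weak form of the structure theorems in
\cite{Il,N1,N2}. Its first step is the classical argument behind
B.~Segre's theorem on non-birational centers (see \cite{CC}), and its use
of tangent spaces follows \cite[Proposition 2.9]{Il}. The reduction to
$H^1$ and the use of Nadel vanishing with $D_{inn}$ occur in \cite{MPS}.
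Proving bigness of $D_{inn}$ from Castelnuovo's bound is an idea of
\cite{KP}, developed further in \cite{CP}.

\medskip

Section \ref{sec-prelim} states the classical tools. Section
\ref{sec-base} describes the base locus of $|D_{inn}|$, and Section
\ref{sec-proof} treats scrolls and proves the three theorems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec-prelim}

By the Lefschetz principle we may work over $\C$. From now on
$X\subseteq\P^r$ is smooth and non-degenerate, of dimension $n\ge1$,
codimension $e\ge1$ and degree $d$, so that $d\ge e+1$. We write $H$ for
the hyperplane class, $C\subseteq\P^{e+1}$ for a general curve section,
and $g$ for the genus of $C$. If $n\ge2$, then $Y\subseteq\P^{r-1}$
denotes a general hyperplane section. It is smooth and non-degenerate,
with the same $d$, $e$ and $g$.

\subsection{Castelnuovo--Mumford regularity}
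The sheaf $\cO_X$ is \emph{$m$-regular} if $H^i(X,\cO_X(m-i))=0$ for all
$i>0$. It is then $(m+1)$-regular as well \cite[Theorem 1.8.5]{L2}. A
complete intersection of type $(d_1,\dots,d_e)$ has
$\reg(\cO_X)=\sum(d_j-1)$, and $H^i(X,\cO_X(k))=0$ for $0<i<n$ and all
$k$.

\begin{lemma}\label{lem-hyp}
Let $n\ge2$.
\begin{enumerate}[$(1)$]
\item $\cO_X$ is $m$-regular if and only if $\cO_Y$ is $m$-regular and
$H^1(X,\cO_X(m-1))=0$.
\item If $Y$ is a complete intersection, then $X$ is one of the same type.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use the sequences $0\to\cO_X(k)\to\cO_X(k+1)\to\cO_Y(k+1)\to0$. They
give the ``only if'' part at once. If $\cO_Y$ is $m$-regular, they show
that $H^i(\cO_X(k))\to H^i(\cO_X(k+1))$ is injective for $i\ge2$ and
$k\ge m-i$. These groups therefore vanish by Serre's theorem.

(2) We have $H^1(\cI_{Y|\P^{r-1}}(k))=0$ for all $k$, so
$H^1(\cI_{X|\P^r}(k-1))\to H^1(\cI_{X|\P^r}(k))$ is always onto. These
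groups vanish for $k<0$, hence for all $k$. The equations of $Y$ thus lift
to $X$, and the lifts generate the ideal of $X$ by Nakayama's lemma.
\end{proof}

\begin{lemma}\label{lem-one}
One has $\reg(\cO_X)\ge1$, with equality if and only if $\Delta(X,H)=0$.
\end{lemma}

\begin{proof}
Since $d\ge2$, we have $H^1(\cO_C(-1))\ne0$. So Lemma \ref{lem-hyp} gives
$\reg(\cO_X)\ge\reg(\cO_C)\ge1$, and $\reg(\cO_X)=1$ implies $g=0$. The
condition $\Delta(X,H)=0$ also implies $g=0$, because it gives
$h^0(\cO_C(1))\ge d+1$.

Conversely, let $g=0$. Both conditions hold for $C$, and we use induction
on $n$. From $H^1(\cO_Y)=0$ and Kodaira's vanishing $H^1(\cO_X(-1))=0$ we
get $H^1(\cO_X)=0$. Hence $\cO_X$ is $1$-regular and
$\Delta(X,H)=\Delta(Y,H|_Y)=0$.
\end{proof}

\subsection{General position and Castelnuovo's bound}
Let $X'$ be a non-degenerate projective variety of positive dimension and
codimension $c$, possibly singular. A general $c$-plane meets $X'$
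transversally in points of which any $c+1$ are independent
\cite[Chapter III, \S1]{ACGH}. We use this in the following form.

\begin{theorem}[General position]\label{thm-gp}
For $1\le j\le c$, the span of $j$ general points of $X'$ is a
$(j-1)$-plane whose scheme-theoretic intersection with $X'$ consists of
these $j$ reduced points.
\end{theorem}

\begin{theorem}[{Castelnuovo; \cite[Chapter III, \S2]{ACGH},
\cite[IV.6.4 and IV.6.4.1]{Ha}}]\label{thm-cast}
A non-degenerate curve of degree $t$ in $\P^3$ has geometric genus at most
$(t-2)^2/4$. A smooth one whose genus equals $(t-2)^2/4$ is a complete
intersection of type $(2,t/2)$.
\end{theorem}

\begin{lemma}\label{lem-genus}
If $e\ge2$, then $4g\le(d-e)^2$. If moreover $d\ge e+3$, then
\[
4g-4\le(d-e-2)\,d,
\]
with equality only if $X$ is a complete intersection of type $(2,d/2)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-gp}, projection from $e-2$ general points of $C$ maps
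$C$ birationally onto a non-degenerate curve of degree $d-e+2$ in $\P^3$.
So $4g\le(d-e)^2$, that is, $4g-4\le(d-e-2)(d-e+2)$. This gives the second
inequality. Equality there forces $e=2$ and $4g=(d-2)^2$, and then Theorem
\ref{thm-cast} and Lemma \ref{lem-hyp}(2) apply.
\end{proof}

\subsection{Adjunction and vanishing}
A vector bundle $E$ is \emph{very ample} if $\cO_{\P(E)}(1)$ is, where
$\P(E)$ parametrizes rank one quotients. We call $X$ a \emph{scroll} if
$(X,\cO_X(1))\simeq(\P(E),\cO_{\P(E)}(1))$ for a bundle $E$ on a smooth
projective curve.

\begin{theorem}[{\cite[Theorem 1.4]{Io}; see also \cite{SV}}]\label{thm-adj}
If $n\ge2$ and $e\ge2$, then $|K_X+(n-1)H|$ is base point free unless $X$
is a scroll or $(X,\cO_X(1))\simeq(\P^2,\cO_{\P^2}(2))$.
\end{theorem}

\begin{theorem}[{Nadel vanishing;
\cite[Theorems 11.1.8 and 11.2.12]{L2}}]\label{thm-nadel}
Let $M$ be a big divisor on $X$. The asymptotic multiplier ideal
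$\cJ(\|M\|)\subseteq\cO_X$ contains the base ideal of $|M|$, and
\[
H^i\bigl(X,\cO_X(K_X+M)\otimes\cJ(\|M\|)\bigr)=0\quad\text{for }i>0.
\]
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The base locus of the double point divisor}\label{sec-base}

In this section we assume that $n,e\ge2$ and that $A:=K_X+(n-1)H$ is base
point free. Note that $D_{inn}=(d-e-2)H-A$.

\begin{lemma}\label{lem-section}
If projection from a point $x\in X$ maps $X$ birationally onto its image,
then $x\notin\Bs|D_{inn}|$.
\end{lemma}

\begin{proof}
The projection is a birational morphism from the blow-up of $X$ at $x$
onto a non-degenerate variety $X'\subseteq\P^{r-1}$ of codimension $e-1$.
Take general points $x_1,\dots,x_{e-1}\in X$ and apply Theorem
\ref{thm-gp} to their images in $X'$. It follows that
$x,x_1,\dots,x_{e-1}$ are independent and that
\begin{equation}\label{eq-clean}
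X\cap\langle x,x_1,\dots,x_{e-1}\rangle=\{x,x_1,\dots,x_{e-1}\}
\end{equation}
as schemes, the right side being reduced.

Let $\sigma\colon\widetilde X\to X$ be the blow-up at $x_1,\dots,x_{e-1}$,
with exceptional divisor $G$. Projection from these points is a morphism
$\pi\colon\widetilde X\to\P^{n+1}$ with
$\pi^*\cO(1)=\cO(\sigma^*H-G)$. By \eqref{eq-clean}, its fiber over
$\pi(x)$ is the reduced point $x$. So $\pi$ is a closed immersion over a
neighborhood of $\pi(x)$. In particular it is birational onto a
hypersurface $\overline X$ of degree $(\sigma^*H-G)^n=d-e+1$, and
$\omega_{\overline X}=\cO_{\overline X}(d-n-e-1)$.

Consider the evaluation map and the pull-back of the trace map
$\pi_*\omega_{\widetilde X}\to\omega_{\overline X}$:
\[
\omega_{\widetilde X}\xleftarrow{\ \alpha\ }
\pi^*\pi_*\omega_{\widetilde X}
\xrightarrow{\ \beta\ }\pi^*\omega_{\overline X}.
\]
Both are isomorphisms near $x$. Since
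$K_{\widetilde X}=\sigma^*K_X+(n-1)G$, the line bundle
$\omega_{\widetilde X}\otimes\pi^*\cO(n-1)=\cO(\sigma^*A)$ is globally
generated, so $\alpha$ is surjective. The kernel of $\alpha$ is a torsion
sheaf, so $\beta$ kills it. We obtain a map
$\omega_{\widetilde X}\to\pi^*\omega_{\overline X}$ that is nonzero at
$x$. On $X\setminus\{x_1,\dots,x_{e-1}\}$ it is a section of
$\cO_X(D_{inn})$, and this section extends to $X$ because $n\ge2$.
\end{proof}

\begin{lemma}\label{lem-lines}
Let $L\subseteq X$ be an irreducible curve such that projection from each
point of $L$ is non-birational on $X$. Then $L$ is a line and $N^*_{L|X}$
is globally generated. Two distinct curves of this kind are disjoint.
\end{lemma}

\begin{proof}
For $v\in\P^r$, let $S_v$ be the join of $v$ and $X$. As $X$ is smooth and
not linear, it is not a cone. So projection from $v$ is generically finite
on $X$, and $\dim S_v=n+1$. The degree of this projection times $\deg S_v$
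equals $d$ if $v\notin X$, and $d-1$ if $v\in X$. Also $\deg S_v\ge2$,
because $e\ge2$.

\smallskip
\noindent\emph{Step 1: the cone $S_x$ is the same for all $x\in L$.}
We pass to affine cones in $\C^{r+1}$, denoted by hats. For general
$(x,p)\in\widehat L\times\widehat X$, the cone $\widehat S_x$ is smooth at
$p$, since $p$ projects from $x$ to a general point of the image of $X$.
By hypothesis there is also a scalar $\lambda\ne0$ with
\[
q:=p+\lambda x\in\widehat X.
\]
By generic smoothness, we may take $\lambda$ to be a holomorphic function
of $(x,p)$ on a small open set of such pairs.

The cone $\widehat S_x$ is invariant under translation by $\C x$, so it
has the same tangent space $W$ at $p$ and at $q$. This space has dimension
$n+2$ and contains $x$, $T_p\widehat X$ and $T_q\widehat X$.
Differentiating $q$ in a direction $\xi\in T_x\widehat L$, with $p$ fixed,
gives
\[
\lambda\xi+(\partial_\xi\lambda)\,x\in T_q\widehat X\subseteq W,
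\]
and so $\xi\in W$. Thus the addition map
$\widehat L\times\widehat X\to\C^{r+1}$ has generic rank at most $n+2$,
and the join $S$ of $L$ and $X$ has dimension at most $n+1$. Since $S$ is
irreducible and contains $S_x$, we get $S_x=S$ for every $x\in L$.

\smallskip
\noindent\emph{Step 2: the vertex of $S$ lies in $X$.}
Let $V$ be the set of all $v$ such that $S$ is a cone with vertex $v$. It
is a linear space containing $L$, and $S_v=S$ for each $v\in V$. Now
$\deg S\ge2$ divides $d-1$, so it does not divide $d$. Therefore
$V\subseteq X$, and in particular $\dim V<n$.

\smallskip
\noindent\emph{Step 3: tangent spaces along $V$.}
For $x\in V$, the embedded tangent space $\mathbb T_x$ of $X$ is a divisor
in $S_x=S$. The Gauss map $x\mapsto\mathbb T_x$ is finite, since it pulls
the Pl\"ucker class back to the ample class $K_X+(n+1)H=A+2H$. It follows
that
\begin{equation}\label{eq-vertex}
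\text{a point $y$ that lies on $\mathbb T_x$ for infinitely many $x\in V$
belongs to $V$.}
\end{equation}
Indeed, the union of these $\mathbb T_x$ is dense in $S$ and is a union of
lines through $y$.

So the $\P^n$-bundle $\{(x,y)\mid x\in V,\ y\in\mathbb T_x\}$ over $V$
maps to $S$ with finite fibers over $S\setminus V$. Its image is not
contained in $V$, as $\dim V<n$. Hence $\dim V+n\le n+1$, and $L=V$ is a
line. Each point $x\in L$ determines $L$ as the vertex of $S_x$, which
proves the disjointness.

Finally, $N_{L|X}(-1)$ is the subbundle of
$N_{L|\P^r}(-1)=(\C^{r+1}/\widehat L)\otimes\cO_L$ with fibers
$\widehat{\mathbb T}_x/\widehat L$. A nonzero section of it would give a
point outside $L$ that lies on $\mathbb T_x$ for all $x\in L$, contrary to
\eqref{eq-vertex}. So $N_{L|X}$ is a sum of line bundles of degree at most
$0$.
\end{proof}

\begin{proposition}\label{prop-base}
The set $\Bs|D_{inn}|$ is a disjoint union of finitely many points and
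lines, and these lines have globally generated conormal bundles in $X$. In
particular $|D_{inn}|\ne\emptyset$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-section}, Lemma \ref{lem-lines} applies to every
irreducible curve in $\Bs|D_{inn}|$. No two of these curves meet, so the
base locus has dimension at most one.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The regularity bound and its boundary cases}\label{sec-proof}

We begin with scrolls, to which Section \ref{sec-base} does not apply. For
a vector bundle $E$ on a curve, put $\Delta(E):=\deg E+\rank E-h^0(E)$.
Part (1) below adapts the classical fact that canonical forms do not
separate the points in a fiber of a map to $\P^1$ (compare
\cite[Lemma 1.3]{BDELU}).

\begin{lemma}\label{lem-scroll}
Let $E$ be a very ample bundle of rank $n\ge1$ on a smooth projective
curve $B$ of gonality $\gamma$.
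\begin{enumerate}[$(1)$]
\item $H^1(B,\Sym^kE)=0$ for $k\ge\gamma-1$.
\item If $B$ has genus at least $2$, then $\gamma\le\Delta(E)-2n+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber of $\P(E)$ over a point $p\in B$ is embedded as a linear space,
so it is cut out by linear forms. This means that $E(-p)$ is globally
generated.

(1) If the group is nonzero, Serre duality gives a nonzero map
$\varphi\colon\Sym^kE\to\omega_B$. Choose a rational function $f$ of
degree $\gamma$ with distinct poles $p_1,\dots,p_\gamma$ such that
$\varphi$ is surjective at $p_1$. The bundle
$(\Sym^kE)(-p_2-\dots-p_\gamma)$ is a quotient of
\[
E(-p_2)\otimes\dots\otimes E(-p_\gamma)\otimes E^{\otimes(k-\gamma+1)},
\]
so it is globally generated. Applying $\varphi$, we find a regular
differential $\eta$ that vanishes at $p_2,\dots,p_\gamma$ but not at
$p_1$. Then $f\eta$ has exactly one pole, and this pole is simple. This
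contradicts the residue theorem.

(2) If $n=1$, subtracting $h^0(E)-2$ points from $E$ leaves a line bundle
of degree $\Delta(E)+1$ with at least two sections, as required.

Let $n\ge2$. As the genus is at least $2$, there are $p,q\in B$ with
$h^0(\cO_B(p+q))=1$. We have $h^0(E(-p))>n$, for otherwise $E(-p)$ would
be trivial and $\cO_B(p)$ would be globally generated. Thus $E(-p-q)$ has
a nonzero section. Saturating it gives a line subbundle $F\subseteq E$
that contains $\cO_B(p+q)$. Then $h^0(F)\le1+(\deg F-2)$, that is,
$\Delta(F)\ge2$. Hence
\[
\Delta(E)\ge\Delta(F)+\Delta(E/F)\ge2+\Delta(E/F).
\]
The bundle $E/F$ is very ample of rank $n-1$, so induction finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Fix $k\ge\max\{1,d-e-3\}$. Suppose first that $X=\P(E)$ is a scroll over a
curve $B$ of gonality $\gamma$. If $B$ has genus at most $1$, then
$\gamma-1\le1$. Otherwise Lemma \ref{lem-scroll}(2) gives
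$\gamma-1\le\Delta(E)-2\le d-e-3$, since $\deg E=d$ and
$h^0(E)\ge n+e+1$. In both cases $H^1(X,\cO_X(k))=H^1(B,\Sym^kE)$ vanishes
by Lemma \ref{lem-scroll}(1).

The theorem is clear if $X\simeq\P^2$ or if $X$ is a complete
intersection, so we exclude these cases too. Then $A=K_X+(n-1)H$ is base
point free by Theorem \ref{thm-adj}, and Proposition \ref{prop-base}
applies. Put
\[
M:=kH-K_X=D_{inn}+tH,\qquad\text{where }t=k-(d-e-3)+(n-2)\ge0.
\]
We claim that $M$ is big. For $t>0$ this holds because
$|D_{inn}|\ne\emptyset$. If $t=0$, then $n=2$ and $d\ge e+4$. In that case
$A\cdot H=2g-2$ and $A^2\ge0$, so Lemma \ref{lem-genus} gives
\[
M^2=\bigl((d-e-2)H-A\bigr)^2
=(d-e-2)\bigl((d-e-2)d-(4g-4)\bigr)+A^2>0.
\]
An effective divisor of positive square on a surface is big by
Riemann--Roch, which proves the claim.

Let $Z\subseteq X$ be the subscheme defined by $\cJ(\|M\|)$. By Theorem
\ref{thm-nadel}, it is supported in $\Bs|M|\subseteq\Bs|D_{inn}|$, and the
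restriction map
\[
H^1(X,\cO_X(k))\longrightarrow H^1(Z,\cO_Z(k))
\]
is injective. Let $\cI$ be the ideal sheaf of $\Bs|D_{inn}|$ with its
reduced structure. By Proposition \ref{prop-base}, each $\cI^j/\cI^{j+1}$
is the direct sum of a sheaf with finite support and of globally generated
bundles $\Sym^jN^*_{L|X}$ on lines $L$. So
$H^1((\cI^j/\cI^{j+1})(k))=0$ for all $j\ge0$, and hence
$H^1((\cO_X/\cI^j)(k))=0$ for all $j$. For large $j$, the sheaf $\cO_Z$ is
a quotient of $\cO_X/\cI^j$, whose support has dimension at most one.
Therefore $H^1(Z,\cO_Z(k))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
A hypersurface has $\reg(\cO_X)=d-1=d-e$, and a complete intersection of
type $(2,3)$ has $\reg(\cO_X)=3=d-e-1$. Both are linearly normal. For
every other $X$ we claim that
\begin{equation}\label{eq-main}
\reg(\cO_X)\le m:=\max\{2,\,d-e-2\}.
\end{equation}
Apply Lemma \ref{lem-hyp}(1) and Theorem \ref{thmC} to the successive
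hyperplane sections of $X$. This reduces the claim to
$H^1(C,\cO_C(m-1))=0$, so it suffices to show that $2g-2<(m-1)d$. We use
Lemma \ref{lem-genus}. If $d\le e+3$, then $g\le2$, and so $2g-2<3\le d$.
If $d\ge e+4$, then
\[
2g-2\le\tfrac12(d-e-2)\,d\le(d-e-3)\,d.
\]
Equality throughout would make $X$ a complete intersection of type
$(2,d/2)$ with $d=e+4=6$, which we have excluded. This proves
\eqref{eq-main}.

If such an $X$ is linearly normal, then $\Delta(X,H)=d-e-1$. So
\eqref{eq-main} and Lemma \ref{lem-one} give
\[
\begin{array}{ll}
\reg(\cO_X)=1=d-e&\text{if }d=e+1,\\
\reg(\cO_X)=2=d-e&\text{if }d=e+2,\\
\reg(\cO_X)=2=d-e-1&\text{if }d=e+3,\\
\reg(\cO_X)\le d-e-2&\text{if }d\ge e+4.
\end{array}
\]
This proves $(a)$, $(b)$ and $(c)$ for all linearly normal varieties.

If $X$ is not linearly normal, it is an isomorphic projection of its
embedding by $|H|$ in $\P^{r+s}$, for some $s\ge1$. That embedding has the
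same $d$ and the same $\reg(\cO_X)$, and its codimension is $e+s$. Hence
$\reg(\cO_X)\le d-e-s\le d-e-1$. The value $d-e-1$ is attained exactly
when $s=1$ and the embedding by $|H|$ is one of those in $(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Embed $X$ by $|H|$. The assertion is clear if the image is the whole
projective space. Otherwise $\Delta(X,H)+1=d-e$, so Theorem
\ref{thmB}$(a)$ shows that $\cO_X$ is $k$-regular for all
$k\ge\Delta(X,H)+1$. In particular, $kH$ has no higher cohomology for
$k\ge\Delta(X,H)$.
\end{proof}

\begin{remark}
On a scroll, $H^i(X,\cO_X(k))=0$ for $i\ge2$ and $k>-n$. So Lemma
\ref{lem-scroll} gives $\reg(\cO_X)\le\gamma\le d-e-2n+2$ when the base
curve has genus at least $2$. For $n\ge3$ this improves the bound $d-e-2$
of \cite[Lemma 3.5]{KP}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
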